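\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\crit}{crit}
\newcommand{\pmin}{\pen_{\min}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Optimal model selection among all piecewise polynomial functions, with unknown noise distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study penalized least squares over the piecewise polynomial functions built on all partitions of the design into intervals. This collection is exponentially large, and the amount of penalization it requires depends on the tails of the noise. We prove that the slope heuristics holds nonetheless, with a factor that does not depend on the noise. The minimal penalty is the decrease of the residual sum of squares that the procedure would achieve on pure noise. Twice this quantity gives an oracle inequality whose leading constant tends to one, for every signal and for heteroscedastic, possibly dependent noise with $p>2$ moments. No smaller factor has this property. Finally, we estimate the minimal penalty by a single randomization of residuals. For bounded signals and independent errors that are symmetric or identically distributed, the resulting procedure satisfies the same inequality, up to the largest squared error, without any further knowledge of the noise.
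\end{abstract}

\section{Introduction}

A penalized least-squares procedure is only as good as the calibration of its penalty. The \emph{slope heuristics} of Birg\'e and Massart \cite{BM07} is a general answer to this problem. It asserts that the procedure overfits below a minimal penalty, that this level can be read from the data, and that twice this level is the right choice.

These assertions are well understood when the number of models is polynomial in the sample size. Birg\'e and Massart proved them for homoscedastic Gaussian noise. Arlot and Massart \cite{AM09} treated histograms in heteroscedastic regression with random design. Saumard \cite{S13} extended their results to piecewise polynomials and gave an optimal hold-out penalty. Further cases are due to Lerasle \cite{L12} and to Navarro and Saumard \cite{NS17}. In all these results the minimal penalty is a variance term, and the deviations around it are removed by a union bound.

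The first application of the method falls outside this framework. In change-point detection, Lebarbier \cite{Leb05} selects among \emph{all} partitions into intervals. For such large collections, oracle inequalities and lower bounds on the penalty are known for Gaussian noise \cite{BM07,Leb05,BGH09,So17}, and oracle inequalities with conservative constants are known for bounded data \cite{ACH19}. To our knowledge, none of them gives leading constant one at twice the minimal penalty. For heteroscedastic segmentation, Arlot and Celisse \cite{AC11} proposed cross-validation procedures, supported by calculations of expectations and by simulations.

Large collections are listed as an open problem in Arlot's survey \cite[Section 8.3.4]{A19}. In the discussion, Birg\'e \cite{B19} identified the main obstacle: penalties are now governed by large deviations, so they depend on the whole distribution of the noise. The rejoinder \cite[Section R.4.5]{A19r} points out that the method is usable only if the relation between the minimal and the optimal penalty is known in advance. It suggests that one can then hope at best for a universal relation with a suboptimal penalty, having a bounded leading constant.

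We show that, for the collection of all partitions and for any fixed degree, a universal relation holds with leading constant one. The minimal penalty does depend on the noise. It is logarithmic in $n$ per knot for Gaussian errors, and a power of $n$ for errors with polynomial tails. The factor, however, is always two (Theorems \ref{th:min} and \ref{th:opt}), and two is the best universal factor (Theorem \ref{th:sharp}). The minimal penalty can also be estimated, shape included, when the noise distribution is unknown (Theorem \ref{th:data}). These results need no regularity of the signal, no exponential moment and no minimal length of the cells.

The main new tool is Proposition \ref{pr:cross}. It shows that the correlation between the noise and the approximation error is negligible simultaneously for all partitions, although a union bound would put it at the level of the penalty. Its proof uses the fact that intervals through a fixed point carry little noise. This iterated-logarithm effect is familiar from the work of Gao, Han and Zhang \cite{GHZ20} and of Verzelen et al.\ \cite{VFLR23}. Our data-driven penalty belongs to the family of Rademacher penalties \cite{K01,BBL02}, permutation thresholds \cite{AH01} and wild refitting \cite{W25}. What is new about it is that it recovers the minimal penalty with the exact constant, at all dimensions at once.

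Two differences with \cite{S13} should be stated. We work with a fixed design and the empirical norm. Moreover, our benchmark is the best trade-off between bias and penalty, as is usual for large collections. Proposition \ref{pr:order} shows that its order cannot be improved by any choice of the number of cells, whatever the noise.

Section \ref{s:frame} sets up the notation. Section \ref{s:slope} contains the results on the slope heuristics, Section \ref{s:rand} introduces the randomized penalty, and Section \ref{s:proofs} gives the proofs.

\section{Statistical framework}\label{s:frame}

\subsection{Penalized least-squares model selection}

We observe
\[
Y_i=s_i+\xi_i,\qquad i=1,\dots,n,
\]
where $s_i$ is the value of an unknown regression function at $i/n$ and the errors $\xi_i$ are centered. We write $\|\cdot\|$ for the Euclidean norm of $\mathbb R^n$.

Fix a degree $r\ge0$. For an interval $I\subset\{1,\dots,n\}$, let $\Pi_I$ be the orthogonal projection onto the vectors that vanish outside $I$ and agree on $I$ with a polynomial of degree at most $r$. Throughout, $P$ is a partition of $\{1,\dots,n\}$ into $|P|$ intervals, called cells. The $|P|-1$ boundaries between cells are its knots. We set
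\[
\Pi_P=\sum_{I\in P}\Pi_I,\qquad s_P=\Pi_Ps,\qquad b_P=\|s-s_P\|,\qquad
\chi_I=\|\Pi_I\xi\|^2,\qquad \chi_P=\sum_{I\in P}\chi_I .
\]
The least-squares estimator $\Pi_PY$ has loss $\|\Pi_PY-s\|^2=b_P^2+\chi_P$.

Models are grouped by size. For $D\in\D=\{3,\dots,D_n\}$, let $\wh P_D$ minimize $\|Y-\Pi_PY\|^2$ among all partitions with at most $D$ cells, and let $\wh s_D=\Pi_{\wh P_D}Y$. These estimators are computed by dynamic programming. Given a penalty $\pen:\D\to\mathbb R$, which may be random, we select
\begin{equation}\label{e:proc}
\wh D\in\arg\min_{D\in\D}\big\{\|Y-\wh s_D\|^2+\pen(D)\big\},\qquad \wh s=\wh s_{\wh D}.
\end{equation}
Ties are broken arbitrarily. The bias at size $D$ is $B(D)=\min_{|P|\le D}b_P^2$. When $r=0$, only the order of the design points matters, so our results also apply conditionally on a random design.

\subsection{Piecewise polynomial functions}

We shall use three elementary facts. First, if $u=\Pi_Iu$, then
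\begin{equation}\label{e:sup}
\|u\|_\infty\le C_r|I|^{-1/2}\|u\| .
\end{equation}
This is trivial for $|I|\le r$. For $L>r$, the forms $q\mapsto L^{-1}\sum_{j\le L}q(j/L)^2$ are positive definite on the polynomials of degree at most $r$, and they converge to $\int_0^1q^2$. Hence they dominate $\sup_{[0,1]}q^2$ up to a constant independent of $L$.

Second, such a vector $u$ has at most $\max(r,1)$ monotone pieces on $I$, so its total variation on $I$ is at most $2r\|u\|_\infty$. Summation by parts and (\ref{e:sup}) give, for every $a\in\mathbb R^n$,
\begin{equation}\label{e:abel}
\|\Pi_Ia\|^2\le \frac{A_r}{|I|}\max_{J\subset I}\Big(\sum_{i\in J}a_i\Big)^2,
\end{equation}
where $J$ runs over intervals.

Third, for $D\ge3$, any $\lfloor (D-1)/2\rfloor$ disjoint intervals are cells of a partition with at most $D$ cells, and $\lfloor (D-1)/2\rfloor\ge D/4$. Thus, for disjoint intervals $I_1,\dots,I_k$,
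\begin{equation}\label{e:group}
\sum_{l\le k}\chi_{I_l}\le\lceil 4k/D\rceil\max_{|P|\le D}\chi_P .
\end{equation}

\section{The slope heuristics}\label{s:slope}

\subsection{Underlying concepts}

For $a\in\mathbb R^n$, let $W_D(a)=\max_{|P|\le D}\|\Pi_Pa\|^2$. This is the decrease of the sum of squares obtained by fitting $D$ free cells to $a$. Our candidate for the minimal penalty and the associated benchmark are
\[
\pmin(D)=W_D(\xi),\qquad \rho=\min_{D\in\D}\big\{B(D)+\pmin(D)\big\}.
\]
Both depend on the noise vector. No fixed function of $D$ and $n$ can replace $\pmin$. For standard Gaussian noise and fixed odd $D$, we shall see that $\pmin(D)\sim(D-1)\ln n$. In general, $\pmin(D)$ is at least the sum of the $\lfloor(D-1)/2\rfloor$ largest $\xi_i^2$. For i.i.d.\ errors with tails of order $x^{-\alpha}$, $\alpha>2$, this sum is of order $n^{2/\alpha}D^{1-2/\alpha}$.

Expanding the square gives
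\begin{equation}\label{e:rss}
\|Y-\Pi_PY\|^2-\|\xi\|^2=b_P^2-\chi_P+2\langle\xi,s-s_P\rangle .
\end{equation}
Suppose that the last term can be neglected. A penalty below $\pmin$ then fails to compensate $-\chi_P$, whereas a penalty $2\pmin$ turns the criterion into an upper bound for the loss $b_P^2+\chi_P$. Neither statement refers to the distribution of $\xi$.

The difficulty lies in the cross term. A union bound over all partitions bounds it by a multiple of $b_P\sqrt{|P|\ln n}$ for Gaussian noise, and by much more for heavy tails. This is not negligible. We shall prove that the collection is far less rich for this term than it is for $\chi_P$.

\subsection{Assumptions and comments}

\noindent\textbf{Set of assumptions for free knots: (SAFK)}
\begin{description}
\item[(Pd)] There is $\gamma\in(0,1)$ such that $3\le D_n\le n^{1-\gamma}$.
\item[(Am)] There are $p>2$ and $\kappa>0$ such that $\E|\langle a,\xi\rangle|^p\le\kappa^p\|a\|^p$ for all $a\in\mathbb R^n$.
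\item[(An)] There are $c_0>0$ and $q_0\in(0,1/2]$ such that $\PP(\xi_i\ge c_0\mid\xi_1,\dots,\xi_{i-1})\ge q_0$ for all $i$.
\end{description}

No assumption is made on the signal. By the inequalities of Burkholder and of Paley and Zygmund, (Am) and (An) hold for independent errors whose $p$-th moments are bounded above and whose variances are bounded below. They also hold for martingale differences satisfying the same bounds conditionally on the past. The laws of the errors may vary arbitrarily with $i$ and with $n$.

Assumption (An) only serves to bound $\pmin$ from below. Remark \ref{r:gen} explains how to dispense with it, which covers for instance linear processes with summable coefficients.

Unless stated otherwise, the constants $A$, $C$, $c$ and $n_0$ depend only on $r$ and on the constants in the assumptions. Their values may change from line to line. We put
\[
\theta_n=(\ln n)^{-(p-2)/(4p)} .
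\]

\subsection{Statement of the theorems}\label{s:statements}

The first two theorems hold on the same event $\Omega_n$, defined in Section \ref{s:cross}. Under (SAFK), for every signal and every $n\ge n_0$, it satisfies
\[
\PP(\Omega_n)\ge1-A\theta_n,\qquad\text{and}\qquad \pmin(D)\ge cD\ln n\ \text{ for all }D\in\D\text{ on }\Omega_n .
\]

\begin{theorem}\label{th:min}
Assume (SAFK) and $n\ge n_0$. On $\Omega_n$, for every $K\in[0,1)$ and every nonnegative penalty such that $\pen(D_n)\le K\pmin(D_n)$,
\[
\min\big\{\|\wh s-s\|^2,\ \pmin(\wh D)\big\}\ge(1-K-2\theta_n)\pmin(D_n)-10\rho .
\]
\end{theorem}

The interesting signals are those for which $\rho$ is much smaller than $\pmin(D_n)$. For them, a penalty below the minimal one selects a model whose complexity, measured by $\pmin$, is of the largest possible order. Its loss is then much larger than $\rho$.

\begin{theorem}\label{th:opt}
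Assume (SAFK) and $n\ge n_0$. On $\Omega_n$ the following holds for all $K>1$ and $\varepsilon,R\ge0$ with $\varepsilon+\theta_n<\min(1,K-1)$. If
\[
|\pen(D)-K\pmin(D)|\le\varepsilon\pmin(D)+R\qquad\text{for all }D\in\D,
\]
then
\begin{equation}\label{e:oracle}
\|\wh s-s\|^2\le\frac{1+\varepsilon+\theta_n}{\min(1,K-1)-\varepsilon-\theta_n}\Big(\min_{D\in\D}\{B(D)+K\pmin(D)\}+2R\Big).
\end{equation}
If $\pen=K\pmin$, then also $\pmin(\wh D)\le(K+\theta_n)\rho/(K-1-\theta_n)$.
\end{theorem}

In particular, the penalty $2\pmin$ gives
\[
\|\wh s-s\|^2\le\frac{1+\theta_n}{1-\theta_n}\,\min_{D\in\D}\{B(D)+2\pmin(D)\},
\]
with no remainder term. The two theorems also show that the selected complexity jumps at $K=1$, from the order of $\pmin(D_n)$ to the order of $\rho$.

The next result shows that no other multiple of the minimal penalty does as well.

\begin{theorem}\label{th:sharp}
Let $\xi$ be standard Gaussian. Assume (Pd) and $D_n\to\infty$, and take $\pen=K\pmin$ with $K>1$. For every $\eta\in(0,1)$ there is a sequence of signals for which, with probability tending to one,
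\[
\|\wh s-s\|^2\ge\big(\max(K,2)-\eta\big)\rho+\eta^{-1}\|\xi\|_\infty^2 .
\]
\end{theorem}

By Theorem \ref{th:opt}, the choice $K=2$ gives a loss of at most $(2+o(1))\rho$ for every admissible noise. Theorem \ref{th:sharp} shows that no factor guarantees less. It also shows that for $1<K<2$ the leading constant in (\ref{e:oracle}) cannot be taken below $2/K$. So two is the smallest factor that yields leading constant one for all noise distributions.

Finally, the term $\pmin(D)$ in the benchmark is unavoidable for every noise distribution, even if $D$ is chosen by an oracle.

\begin{proposition}\label{pr:order}
Assume (Pd) and $n\ge n_0$. For all $D\in\D$ and $y>0$ there is a signal with $B(D)=0$ such that, whenever $\pmin(D)\ge y$,
\[
\min_{D'\in\D}\|\wh s_{D'}-s\|^2\ge y/1152 .
\]
\end{proposition}

\section{Randomized penalization}\label{s:rand}

If the shape of $\pmin$ is known, the jump described above identifies the constant in front of it. With an unknown noise distribution, the shape itself must be estimated. We do so by running the segmentation algorithm a second time, on randomized residuals.

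The residuals come from a rough pilot estimator $\widetilde s$, based on the median of means \cite{NY83}. Let $q=\lceil3\ln n\rceil$ and $m=\lceil\ln n\rceil$. Cut $\{1,\dots,n\}$ into consecutive blocks with lengths between $qm$ and $2qm$. In each block, divide the first $qm$ observations into $q$ groups of size $m$. On the whole block, let $\widetilde s$ be a median of the $q$ group means.

We assume that the errors are independent, and we consider two cases. In each of them, $G$ is a random linear map drawn independently of the data.
\begin{description}
\item[(Sym)] Each $\xi_i$ is symmetric. Then $(Ga)_i=\epsilon_ia_i$, with independent uniform signs $\epsilon_i$.
\item[(Id)] The $\xi_i$ have the same law. Then $(Ga)_i=a_{\pi(i)}-\bar a$, where $\pi$ is a uniform permutation and $\bar a=n^{-1}\sum_ia_i$.
\end{description}
Case (Sym) allows arbitrary heteroscedasticity, and case (Id) allows arbitrary skewness. The randomized penalty is
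\begin{equation}\label{e:pen}
\wh\pen(D)=2\,W_D\big(G(Y-\widetilde s)\big).
\end{equation}
It involves none of the constants of our assumptions. We need one condition on the signal.
\begin{description}
\item[(Ab)] There is a constant $H$ such that $\max_is_i-\min_is_i\le H$.
\end{description}

\begin{theorem}\label{th:data}
Assume (SAFK) and (Ab). Suppose that the errors are independent and satisfy (Sym) or (Id). Let $\wh s$ be defined by (\ref{e:proc}) with the penalty (\ref{e:pen}). For all $\eta,\delta\in(0,1/2)$ and all $n\ge n_0(\eta,\delta)$, with probability at least $1-\delta$,
\[
\|\wh s-s\|^2\le(1+\eta)\min_{D\in\D}\{B(D)+2\pmin(D)\}+\frac A\eta\ln\Big(\frac1{\eta\delta}\Big)\|\xi\|_\infty^2 .
\]
The constants $A$ and $n_0(\eta,\delta)$ are uniform over all signals and noise distributions satisfying the assumptions.
\end{theorem}

Since $\|\xi\|_\infty^2\le\pmin(3)$, the remainder is of the order of the price of a single cell at most. The pilot need not be a good estimator. It may miss every short segment of the signal, because randomization destroys what is left of these segments in the residuals. We do not know whether the exact constant can be reached for errors that are both skewed and heteroscedastic.

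\begin{remark}\rm
Assumption (Ab) cannot be dropped, for any estimator. Let $Y=a+\zeta$, where the $\zeta_i$ are independent uniform signs. Let the $a_i$ be i.i.d., independent of $\zeta$, equal to $\pm\ln n$ with probability $k/(2n)$ each and to $0$ otherwise. For large fixed $k$ and large $n$, with probability close to one, $a$ has between $k/2$ and $2k$ nonzero entries, at mutual distances at least $\sqrt n$.

These data can be read as $s=0$ and $\xi=a+\zeta$, or as $s=a$ and $\xi=\zeta$. Both noises satisfy (Am), (An), (Sym) and (Id). By (\ref{e:abel}) and Hoeffding's inequality, $\rho\le C(\ln n)^2$ in the first reading, and $\rho\le Ck\ln n$ in the second if $D_n>4k$. Yet every estimate is at squared distance at least $k(\ln n)^2/8$ from one of the two signals.
\end{remark}

\section{Proofs}\label{s:proofs}

Section \ref{s:cross} controls the cross term in (\ref{e:rss}) and defines $\Omega_n$. The results of Sections \ref{s:statements} and \ref{s:rand} are then proved in this order.

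\subsection{A uniform bound on the cross term}\label{s:cross}

For a site $i$, let $V_i=\max_{I\ni i}\chi_I$.

\begin{lemma}\label{l:V}
Under (Am), $\max_i\E V_i\le\Lambda:=C\kappa^2(\ln n)^{2/p}$, where $C$ depends only on $r$ and $p$.
\end{lemma}

\begin{proof}
We start with a classical dyadic maximal inequality, see \cite{M76}. Consider a window of length $L$. For each $l$, it contains at most $L2^{-l}$ dyadic pieces of length $2^l$, counted from its left end. Every subinterval $J$ is a disjoint union of such pieces, with at most two of each length. Since $p>2$,
\[
\Big\|\max_J\Big|\sum_{i\in J}\xi_i\Big|\Big\|_{L^p}\le2\kappa\sum_{2^l\le L}(L2^{-l})^{1/p}2^{l/2}\le C\kappa\sqrt L .
\]
An interval $I\ni i$ with $2^{j-1}<|I|\le2^j$ lies in a fixed window around $i$ of length at most $2^{j+1}$. By (\ref{e:abel}), the maximum of $\chi_I^{p/2}$ over these intervals has expectation at most $C\kappa^p$. Summing over $j$ gives $\E V_i^{p/2}\le C\kappa^p\ln n$, and Jensen's inequality concludes.
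\end{proof}

\begin{proposition}\label{pr:cross}
Under (Am), for every $s\in\mathbb R^n$ and every $\nu>0$,
\[
\E\Big[\max_P\frac{|\langle\xi,s-s_P\rangle|}{b_P^2+\nu|P|}\Big]\le\frac{C\kappa(\ln n)^{1/p}}{\sqrt\nu},
\]
where the maximum is over all partitions and $C$ depends only on $r$ and $p$.
\end{proposition}

\begin{proof}
Write $\rho_P=b_P^2+\nu|P|$. Let $P_0$ be a deterministic minimizer of $\rho_P$ and let $\rho_0$ be the minimum. Put $z=s-s_{P_0}$ and $v_P=s_{P_0}-\Pi_Ps_{P_0}$. Then
\begin{equation}\label{e:three}
\langle\xi,s-s_P\rangle=\langle\xi,v_P\rangle+\langle\xi,z\rangle-\langle\Pi_P\xi,z\rangle .
\end{equation}

\emph{First term.} The vector $v_P$ vanishes on each cell of $P$ that is contained in a cell of $P_0$. If $I\in P$ is not such a cell, each nonempty intersection $I\cap J$ with $J\in P_0$ contains the first or the last point of $J$. On this intersection, $v_P$ is a polynomial of degree at most $r$.

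Let $\mathcal E$ be the set of first and last points of the cells of $P_0$, and let $U=\sum_{i\in\mathcal E}V_i$. The intersections are disjoint, so they contain distinct points of $\mathcal E$. By the Cauchy--Schwarz inequality, $|\langle\xi,v_P\rangle|\le\|v_P\|\sqrt U$. Moreover $\|v_P\|\le b_P+\|z\|\le2\sqrt{\rho_P}$ and $\E U\le2|P_0|\Lambda$. Therefore
\[
\E\max_P\frac{|\langle\xi,v_P\rangle|}{\rho_P}\le2\,\E\sqrt{U/\rho_0}\le2\sqrt{2\Lambda/\nu}.
\]

\emph{Second term.} It does not depend on $P$. Since $\rho_0\ge\|z\|^2+\nu\ge2\|z\|\sqrt\nu$, its contribution is at most $\kappa/(2\sqrt\nu)$.

\emph{Third term.} We have $\chi_I\le V_i$ for every $i\in I$. Hence
\[
|\langle\Pi_P\xi,z\rangle|\le\sum_{I\in P}\sqrt{\chi_I}\,\|z\mathbf 1_I\|
\le\sqrt{|P|}\Big(\sum_{I\in P}\chi_I\|z\mathbf 1_I\|^2\Big)^{1/2}
\le\sqrt{\frac{\rho_P}{\nu}}\Big(\sum_{i=1}^nV_iz_i^2\Big)^{1/2}.
\]
The last sum does not depend on $P$, and its expectation is at most $\Lambda\|z\|^2\le\Lambda\rho_0$. Dividing by $\rho_P\ge\rho_0$, we find a contribution of at most $\sqrt{\Lambda/\nu}$.
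\end{proof}

\begin{lemma}\label{l:low}
Assume (Pd) and (An). There is $c>0$ such that, for $n\ge n_0$, with probability at least $1-n^{-\gamma/4}$, we have $\pmin(D)\ge cD\ln n$ for all $D\in\D$.
\end{lemma}

\begin{proof}
Take $\lfloor n/L\rfloor$ consecutive intervals of length $L=\lfloor\gamma\ln n/(2\ln(1/q_0))\rfloor$. Call such an interval good if all its errors are at least $c_0$. Conditionally on the past, each one is good with probability at least $n^{-\gamma/2}$. The number of good intervals thus dominates a binomial variable with mean at least $n^{1-\gamma/2}/(2L)$.

For large $n$ this mean exceeds both $2D_n$ and $4n^{\gamma/4}$. By Chebyshev's inequality, there are at least $D_n$ good intervals with the stated probability. Each of them has $\chi_I\ge c_0^2L$, and (\ref{e:group}) with $k=D$ gives $\pmin(D)\ge Dc_0^2L/4$.
\end{proof}

From now on, $\nu=c\ln n$ with the constant of Lemma \ref{l:low}. We define $\Omega_n$ as the event on which
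\begin{equation}\label{e:omega}
\pmin(D)\ge\nu D\quad\text{for all }D\in\D,\qquad
2|\langle\xi,s-s_P\rangle|\le\theta_n\big(b_P^2+\nu|P|\big)\quad\text{for all }P .
\end{equation}
The bound in Proposition \ref{pr:cross} is now $C\theta_n^2$. Markov's inequality and Lemma \ref{l:low} give $\PP(\Omega_n)\ge1-A\theta_n$.

\begin{remark}[A more general setting]\label{r:gen}\rm
The proof of Theorem \ref{th:opt} uses only (\ref{e:omega}) and the inequality $\chi_P\le\pmin(D)$ for $|P|\le D$. It therefore holds under (Am) alone, and for any subcollection of partitions, if $\pmin(D)$ is replaced by $\max\{\pmin(D),\nu D\}$. Here $\nu$ is any deterministic sequence with $\nu/(\ln n)^{2/p}\to\infty$, and $\theta_n$ becomes $((\ln n)^{2/p}/\nu)^{1/4}$.

The same holds for complete variable selection in an orthonormal basis, with second moments only and any $\nu\to\infty$. Indeed, work in the coordinates of the basis, and let $P$ range over nonempty sets of coordinates. Then $v_P$ in (\ref{e:three}) is supported on $P_0$. The three bounds above apply with $\mathcal E=P_0$, $V_i=\xi_i^2$ and $\Lambda=\kappa^2$.
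\end{remark}

\subsection{Proofs related to Section \ref{s:statements}}

Set $\crit(D)=\|Y-\wh s_D\|^2-\|\xi\|^2+\pen(D)$, $\wh P=\wh P_{\wh D}$ and $\theta=\theta_n$. By (\ref{e:rss}) and (\ref{e:omega}), we have on $\Omega_n$
\begin{align}
\crit(\wh D)&\ge(1-\theta)b_{\wh P}^2-\chi_{\wh P}-\theta\pmin(\wh D)+\pen(\wh D),\label{e:lo}\\
\crit(\wh D)&\le(1+\theta)b_P^2-\chi_P+\theta\pmin(D)+\pen(D)\qquad\text{if }|P|\le D,\ D\in\D.\label{e:up}
\end{align}

\begin{proof}[Proof of Theorem \ref{th:opt}]
Since $\chi_{\wh P}\le\pmin(\wh D)$, inequality (\ref{e:lo}) gives
\[
\crit(\wh D)\ge(1-\theta)b_{\wh P}^2+(K-1-\varepsilon-\theta)\pmin(\wh D)-R .
\]
In (\ref{e:up}), take a partition attaining $B(D)$ and drop the term $-\chi_P$. We obtain, for every $D\in\D$,
\begin{equation}\label{e:main}
(1-\theta)b_{\wh P}^2+(K-1-\varepsilon-\theta)\pmin(\wh D)\le(1+\theta)B(D)+(K+\varepsilon+\theta)\pmin(D)+2R .
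\end{equation}
As $\|\wh s-s\|^2\le b_{\wh P}^2+\pmin(\wh D)$, both conclusions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:min}]
Let $w=\pmin(D_n)$, attained at a partition $P_1$. Let $D_0$ attain the minimum in $\rho$, and let $P_2$ attain $B(D_0)$. Delete $D_0-1$ knots of $P_1$, or all of them if there are fewer. This alters at most $2D_0$ cells, whose total contribution to $\chi_{P_1}$ is at most $8\pmin(D_0)\le8\rho$ by (\ref{e:group}).

Now add the knots of $P_2$. The resulting partition $P$ has at most $D_n$ cells. Refining a partition enlarges the model, so $\chi_P\ge w-8\rho$ and $b_P^2\le\rho$. Inequality (\ref{e:up}) with $D=D_n$ gives
\[
\crit(\wh D)\le10\rho-(1-K-\theta)w .
\]
On the other hand, (\ref{e:lo}) gives $\crit(\wh D)\ge-\chi_{\wh P}-\theta w$. Thus $\chi_{\wh P}\ge(1-K-2\theta)w-10\rho$. Both $\|\wh s-s\|^2$ and $\pmin(\wh D)$ are at least $\chi_{\wh P}$.
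\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
Write $t=\ln n$. All statements below hold with probability tending to one. The integer $k\ge2$ is fixed, and will be chosen large at the end.

\emph{Preliminaries.} By Lemma \ref{l:V}, $V_i=o(t)$ for all $i$ in any deterministic set of bounded size. In particular $\chi_I=o(t)$ for the first and last cells of any partition, and for all intervals longer than a fixed fraction of $n$.

Fix $i<n$, and let $Z_i$ be the maximum of $(\chi_I+\chi_{I'})^{1/2}$ over intervals $I$ ending at $i$ and $I'$ starting at $i+1$. This is a $1$-Lipschitz function of $\xi$, and its mean is at most $\sqrt{2\Lambda}=o(\sqrt t)$. Gaussian concentration and a union bound give $\max_iZ_i^2\le(2+o(1))t$. In particular $\chi_I\le(2+o(1))t$ for all $I$. Moreover,
\begin{equation}\label{e:pairs}
2\chi_P=\chi_{\rm first}+\chi_{\rm last}+\sum_{\text{knots of }P}(\chi_{\rm left}+\chi_{\rm right}).
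\end{equation}
For fixed $j\ge2$, the $j$ largest $\xi_i^2$ are all $(2+o(1))t$. Hence
\begin{equation}\label{e:gauss}
\big(2\lfloor j/2\rfloor-o(1)\big)t\le\pmin(j+1)\le(j+o(1))t .
\end{equation}
The signals below have $\rho=O(t)$. By (\ref{e:main}) and (\ref{e:omega}), $b_{\wh P}^2=O(t)$ and $j:=\wh D-1$ is bounded. So (\ref{e:lo}) becomes
\begin{equation}\label{e:lo2}
\crit(\wh D)\ge b_{\wh P}^2-\chi_{\wh P}+K(j-1)t-o(t).
\end{equation}

\emph{The case $1<K<2$.} Let $s$ be piecewise constant, with $k$ equally spaced jumps of height $t/\sqrt n$. Then $\rho\le(k+o(1))t$. Among the $\lfloor n/t^2\rfloor$ sites following each jump, pick the one with the largest $\xi_i^2$, which is $(2+o(1))t$. Let $P$ consist of these $k$ singletons and of the $k+1$ remaining intervals. Then $b_P^2\le k$, and (\ref{e:up}) gives $\crit(\wh D)\le(2k(K-1)+o(1))t$. By (\ref{e:lo2}),
\begin{equation}\label{e:chi}
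\chi_{\wh P}/t\ge K(j-1)-2k(K-1)-o(1).
\end{equation}

Each jump has a knot of $\wh P$ within distance $n/(4k+4)$. Otherwise one polynomial would have to fit a step on a window of length proportional to $n$, and $b_{\wh P}^2$ would be at least of order $t^2$. These $k$ knots delimit $k+1$ stretches with lengths proportional to $n$. As $j$ is bounded, each stretch contains a cell longer than a fixed fraction of $n$. At most $j-k$ cells remain, so $\chi_{\wh P}/t\le2(j-k)+o(1)$.

Comparing with (\ref{e:chi}) gives $j\ge2k-K/(2-K)-o(1)$. Substituting this into (\ref{e:chi}),
\[
\|\wh s-s\|^2\ge\chi_{\wh P}\ge\Big(2k-\frac{2K}{2-K}-o(1)\Big)t .
\]
Since $\|\xi\|_\infty^2=(2+o(1))t$, the claim follows for $k$ large.

\emph{The case $K\ge2$.} Let $s$ vanish except for $k$ equally spaced spikes of squared height $at$, where $a=2K-\eta$. Then $\rho\le(2k+o(1))t$. Inequality (\ref{e:up}) with $D=3$ gives $\crit(\wh D)\le(ka+2K+o(1))t$.

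Let $L=A_rk^2a$, and let $u$ be the number of spikes lying in cells of $\wh P$ of length at most $L$. By (\ref{e:abel}), a longer cell containing $N$ spikes has $\|\Pi_Is\|^2\le A_rN^2at/L$. Hence $b_{\wh P}^2\ge((k-u)a-1)t$.

The $u$ short cells have $2u$ knots, so $j\ge2u$. Every cell adjacent to one of these knots contains a site within distance $L$ of a spike, and so has $\chi_I=o(t)$. By (\ref{e:pairs}), $\chi_{\wh P}\le(j-2u+o(1))t$. Now (\ref{e:lo2}) yields
\[
(k-u)a-1+2Ku-K\le ka+2K+o(1),
\]
that is, $u\le(3K+1+o(1))/\eta$. Therefore $\|\wh s-s\|^2\ge(k(2K-\eta)-C_{K,\eta})t$, with $C_{K,\eta}$ independent of $k$. The claim follows for $k$ large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:order}]
Let $s$ consist of $k=\lfloor(D-1)/2\rfloor$ spikes of equal height $h$, with spacing $\Delta=\lfloor n/(k+1)\rfloor$ and with $\|s\|^2=y/288$. Then $B(D)=0$, and $\Delta\ge4A_r$ for $n\ge n_0$.

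Suppose first that $D'\le k/2$. At least $k/2$ spikes lie in cells of $\wh P_{D'}$ containing $N\ge2$ spikes. Such a cell has length at least $N\Delta/2$, so (\ref{e:abel}) gives $\|\Pi_Is\|^2\le Nh^2/2$. The loss is therefore at least $\|s\|^2/4$.

Suppose now that $D'>k/2$, so that $D'>D/8$. By (\ref{e:group}), $W_{D'}(\xi)\ge y/32=9\|s\|^2$. Then $\|\wh s_{D'}\|=\sqrt{W_{D'}(Y)}\ge2\|s\|$, and the loss is at least $\|s\|^2$.
\end{proof}

\subsection{Proofs related to Section \ref{s:rand}}

Put $f_D=\sqrt{W_D}$. This is a $1$-Lipschitz seminorm, and it is nondecreasing in $D$. Let $g$ be the map $G$ without centering, that is, the sign change or the permutation itself.

We use the following concentration inequality. There is an absolute constant $C$ such that, for every $x\in\mathbb R^n$, every convex $1$-Lipschitz function $f$ and every $u>0$,
\begin{equation}\label{e:tal}
\PP\big(|f(gx)-\E f(gx)|>u\|x\|_\infty\big)\le Ce^{-u^2/C}.
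\end{equation}
For signs, this is Talagrand's inequality \cite{T95}. For permutations it follows from his inequality on the symmetric group, and is stated in this form by Adamczak, Chafa\"{\i} and Wolff \cite{ACW16}.

The first lemma compares the noise with its randomized version. The second one shows that the error of the pilot is negligible after randomization.

\begin{lemma}\label{l:rand}
Under (Sym) or (Id), for $\tau,\delta\in(0,1/2)$, with probability at least $1-\delta/2$, we have for all $D\in\D$
\[
|f_D(g\xi)-f_D(\xi)|\le4\tau f_D(\xi)+C\|\xi\|_\infty\sqrt{\ln(1/(\tau\delta))}.
\]
\end{lemma}

\begin{proof}
The law of $\xi$ is invariant under the group on which $g$ is uniform. Hence $(\xi,g\xi)$ has the law of $(g'\xi,g\xi)$, where $g'$ is an independent copy of $g$. The quantity $M=\|\xi\|_\infty$ is invariant too. We may therefore fix $\xi\ne0$ and compare $f_D(g'\xi)$ with $f_D(g\xi)$. Both have the same mean $\mu_D$, which is nondecreasing in $D$.

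For each integer $k\ge0$, consider the values of $D$ such that $kM\le\mu_D<(k+1)M$, if there are any. Apply (\ref{e:tal}) to the smallest and to the largest of them, with $u_k=C\sqrt{\ln((k+2)/\delta)}$. For $C$ large, the failure probabilities add up to at most $\delta/4$. By monotonicity in $D$, we then have $|f_D(g\xi)-\mu_D|\le(u_k+1)M$ for all $D$ in the $k$-th class.

Since $k+2\le(2/\tau)(1+\tau k)$, we have $u_k+1\le\tau k+C\sqrt{\ln(1/(\tau\delta))}$. Thus, for all $D$,
\[
|f_D(g\xi)-\mu_D|\le\tau\mu_D+CM\sqrt{\ln(1/(\tau\delta))}.
\]
The same holds for $g'$, and eliminating $\mu_D$ gives the result.
\end{proof}

\begin{lemma}\label{l:pilot}
Let $e=s-\widetilde s$ and $\rho_0=\min_P\{b_P^2+\nu|P|\}$. Under the assumptions of Theorem \ref{th:data}, with probability at least $1-C/\ln n$,
\[
W_D(Ge)\le C\Big(D\ln\ln n+\frac{\rho_0}{\ln n}\Big)\qquad\text{for all }D\in\D .
\]
\end{lemma}

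\begin{proof}
We may assume that $n$ is large.

\emph{Step 1: the error of the pilot.} By Chebyshev's inequality, the mean of the noise over a group exceeds $4\kappa/\sqrt m$ in absolute value with probability at most $1/16$. In a given block, this happens for at least half of the groups with probability at most $2^q16^{-q/2}\le n^{-2}$. Hence, with probability at least $1-1/n$, every $|e_i|$ is at most $4\kappa/\sqrt m$ plus the oscillation of $s$ on the block of $i$. We condition on such a sample, so that only $G$ is random.

Call a block bad if this oscillation exceeds $3/\sqrt{\ln n}$. Let $P_0$ attain $\rho_0$ and let $z=s-s_{P_0}$. The projections $\Pi_I$ preserve constants on $I$. By (Ab) and (\ref{e:sup}), $s_{P_0}$ thus has oscillation at most $CH$, and total variation at most $CH|P_0|$.

On a bad block, either $s_{P_0}$ oscillates by more than $1/\sqrt{\ln n}$, or $|z_i|>1/\sqrt{\ln n}$ for some $i$. So there are at most
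\[
CH|P_0|\sqrt{\ln n}+\|z\|^2\ln n\le C\rho_0\ln n
\]
bad blocks. Their union $\mathcal B$ has size $S\le C\rho_0(\ln n)^3$. Write $e=e'+e''$ with $e'=e\mathbf 1_{\mathcal B}$. Then
\[
\|e'\|_\infty\le H':=H+4\kappa,\qquad\|e''\|_\infty\le C/\sqrt{\ln n}.
\]
It suffices to bound $W_D(Ge')$ and $W_D(Ge'')$ separately.

\emph{Step 2: the small part.} Let $a$ be a fixed vector. Hoeffding's inequality holds for random signs and for sampling without replacement \cite{H63}. With a union bound over intervals, it gives $|\sum_{i\in J}(Ga)_i|\le C\|a\|_\infty\sqrt{|J|\ln n}$ for all $J$, with probability at least $1-1/n$. By (\ref{e:abel}),
\begin{equation}\label{e:crude}
W_D(Ga)\le C\|a\|_\infty^2D\ln n\qquad\text{for all }D .
\end{equation}
In particular $W_D(Ge'')\le CD$.

\emph{Step 3: the large part, under (Sym).} By (\ref{e:abel}), $W_D(Ge')$ is at most $A_r$ times the maximum of
\[
T=\sum_{l=1}^k\frac1{|J_l|}\Big(\sum_{i\in J_l}\epsilon_ie_i'\Big)^2
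\]
over $k\le\min(D,S)$ and over families $J_1,\dots,J_k$ of disjoint nonempty intervals of the ordered set $\mathcal B$. There are $\binom{S+k}{2k}\le(\mathrm eS/k)^{2k}$ such families.

For a fixed family, the $k$ terms of $T$ are squares of independent sub-Gaussian variables with variance factor $H'^2$. Hence $\E\exp(T/(4H'^2))\le2^{k/2}$. By a union bound over families and over $k$, with probability at least $1-C/\ln n$, every family satisfies
\[
T\le4H'^2\big(2k\ln(\mathrm eS/k)+k+\ln\ln n\big).
\]
For $x\ge1$ we have $k\ln(\mathrm eS/k)\le k\ln x+S/x$. The choice $x=(\ln n)^4$ gives the required bound.

\emph{Step 4: the large part, under (Id).} If $S>n^{1-\gamma/2}$, then (\ref{e:crude}) and (Pd) give
\[
W_D(Ge')\le Cn^{1-\gamma}\ln n\le CSn^{-\gamma/2}\ln n\le C\rho_0/\ln n .
\]
Suppose that $S\le n^{1-\gamma/2}$, so that $S^2/n\le C\rho_0/\ln n$. The constant vector removed by centering has squared norm at most $H'^2S^2/n$. It remains to bound $W_D(ge')$.

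Let $N_I$ be the number of $i\in I$ with $\pi(i)\in\mathcal B$. For every integer $k\ge1$,
\[
\PP(N_I\ge k)\le\binom{|I|}k\Big(\frac Sn\Big)^k\le\Big(\frac{\mathrm e|I|S}{kn}\Big)^k .
\]
Take $k=\lceil\mathrm e^2|I|S/n+3\sqrt{|I|}\rceil$ if $|I|\ge(\ln n)^2$, and $k=\lceil12/\gamma\rceil$ otherwise. In both cases the bound is at most $n^{-3}$. So, with probability at least $1-1/n$, we have $N_I\le C(\sqrt{|I|}+|I|S/n)$ for all $I$. By (\ref{e:abel}),
\[
\|\Pi_Ige'\|^2\le A_rH'^2N_I^2/|I|\le C\big(1+|I|S^2/n^2\big).
\]
Summing over the cells of a partition gives $W_D(ge')\le C(D+S^2/n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:data}]
Let $\tau\in(0,1/2)$, to be chosen below. We work on the intersection of $\Omega_n$, of the events of Lemmas \ref{l:rand} and \ref{l:pilot}, and of the event $\{n\bar\xi^2\le\ln\ln n\}$. Since $\E[n\bar\xi^2]\le\kappa^2$, this intersection has probability at least $1-\delta$ for large $n$.

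We have $Y-\widetilde s=\xi+e$ and $\|G\xi-g\xi\|^2\le n\bar\xi^2$. On $\Omega_n$, we also have $\rho_0\le\rho$ and $f_D(\xi)^2\ge cD\ln n$. Lemma \ref{l:pilot} then gives, for $n\ge n_0(\tau,\delta)$ and all $D\in\D$,
\[
\big|f_D(G(Y-\widetilde s))-f_D(g\xi)\big|\le f_D(Ge)+\sqrt{\ln\ln n}\le\tau f_D(\xi)+C\sqrt{\rho/\ln n}.
\]
Together with Lemma \ref{l:rand}, this yields
\[
\big|f_D(G(Y-\widetilde s))-f_D(\xi)\big|\le5\tau f_D(\xi)+y,\qquad
y^2=C\Big(\|\xi\|_\infty^2\ln\frac1{\tau\delta}+\frac\rho{\ln n}\Big).
\]
Taking squares and using $2yf_D(\xi)\le\tau f_D(\xi)^2+y^2/\tau$, we obtain
\[
\big|\wh\pen(D)-2\pmin(D)\big|\le C\tau\pmin(D)+Cy^2/\tau\qquad\text{for all }D\in\D .
\]
Theorem \ref{th:opt} holds pathwise on $\Omega_n$, so we may apply it with $K=2$, $\varepsilon=C\tau$ and the random quantity $R=Cy^2/\tau$. Choose for $\tau$ a small enough constant multiple of $\eta$. For large $n$, the leading constant in (\ref{e:oracle}) is at most $1+\eta/2$, and the part of $R$ involving $\rho/\ln n$ contributes at most $\eta\rho/2$. Since $\rho\le\min_D\{B(D)+2\pmin(D)\}$, the theorem follows.
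\end{proof}

\end{document}
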